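# Lines on symmetric del Pezzo surfaces: over ℚ the monodromy is the full normalizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the moduli space of marked del Pezzo surfaces of degree $d\le5$, with its action of the Weyl group $W$. We prove that the fixed locus of every subgroup of $W$ is empty or irreducible over $\mathbb Q$. Hence, over $\mathbb Q$, the monodromy group of the lines on surfaces with automorphism group $A$ is always the normalizer $N_W(A)$. We deduce the monodromy group over every field of characteristic zero. In degree 1 the result is new even over $\mathbb C$.

## 1. Introduction

Fix $1\le d\le5$ and put $r=9-d$. Let $\Lambda$ be the root lattice $\mathsf E_r$ and $W$ its Weyl group. A *marking* of a del Pezzo surface $S$ of degree $d$ presents it as the blow-up of $r$ ordered points of $\mathbb P^2$. It gives a basis $e_0,\dots,e_r$ of $\operatorname{Pic}S$ and identifies $K_S^\perp$ with $\Lambda$, up to the sign of the form.

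Marked surfaces have a fine moduli space $Y$ over $\mathbb Q$, open in $(\mathbb P^2)^{r-4}$, on which $W$ acts [DO]. The moduli stack of unmarked surfaces is $\mathcal M=[Y/W]$, and $Y\to\mathcal M$ is the Galois closure of the cover given by the lines, that is, the $(-1)$-curves. The stabilizer of $y\in Y(\mathbb C)$ is $\operatorname{Aut}S_y$.

For such a stabilizer $A$, let $Y^{=A}$ be the open subset of the fixed locus $Y^A$ where the stabilizer is exactly $A$. The corresponding stratum of $\mathcal M$ is
$$\mathcal M^{=A}=[Y^{=A}/N_W(A)].$$
For a field $k$ of characteristic zero, let $\operatorname{Mon}_k(A)$ be the monodromy group of the lines over $\mathcal M^{=A}_k$. It is the stabilizer in $N_W(A)$ of a connected component of $Y^{=A}_k$. The monodromy of the cover of coarse spaces is its image acting on the $A$-orbits of lines.

Likewise, for any $G\subset W$, the stack $[Y^G/C_W(G)]$ parametrizes surfaces with a $G$-action inducing the given action on $\Lambda$. The monodromy of the lines over it lies in the centralizer $C_W(G)$.

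### Known results

Without symmetry the monodromy group is $W$; see [Ha, Fa]. For symmetric cubic surfaces over $\mathbb C$, Medrano Martín del Campo [MM] treated cyclic triple planes, and Brazelton and Raman [BR] treated $\mathfrak S_4$. The main theorem of Landi [La] is $\operatorname{Mon}_{\mathbb C}(C_2)=N_W(C_2)=\mathrm{GO}_4^+(3)$. Landi also treated three other groups and suggested that the normalizer is often the only constraint. Pichon-Pharabod and Telen [PT] handled the subgroups of $\mathfrak S_5$ by certified numerical computation.

The strongest previous result is due to Brazelton, Landi and Raman [BLR]. They compute the groups over $\mathbb C$ for all automorphism groups of cubic surfaces and of plane quartics (the case $d=2$), and prove that any symmetry makes these two problems solvable in radicals. They observe that the expected answer, normalizer or centralizer, fails in several cases.

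### New results

**Theorem 1.** *For every $d\le5$ and every subgroup $G\subset W$, the scheme $Y^G$ is empty or irreducible over $\mathbb Q$. Consequently*
$$\operatorname{Mon}_{\mathbb Q}(A)=N_W(A)$$
*for every stratum, and the monodromy group over $[Y^G/C_W(G)]$ is $C_W(G)$ whenever $Y^G\neq\emptyset$.*

So every failure of the expected answer over $\mathbb C$ is caused by the field of constants $K_A$ of $Y^A$, the algebraic closure of $\mathbb Q$ in its function field. We determine these fields. Write $\omega=\zeta_3$, and $D_n$ for the dihedral group of order $n$.

**Theorem 2.** *Let $A$ be a stabilizer.*

**(a)** *The field $K_A$ is Galois over $\mathbb Q$, and the natural map $\theta:N_W(A)\to\operatorname{Gal}(K_A/\mathbb Q)$ is onto. For every field $k$ of characteristic zero,*
$$\operatorname{Mon}_k(A)=\theta^{-1}\big(\operatorname{Gal}(K_Ak/k)\big).$$

**(b)** *For $d\le3$ the fields are given in the table below. For $d=4$ they are given in §3.*

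**(c)** *For $d\le3$, the group $\operatorname{Mon}_{\mathbb C}(A)$ is the stabilizer in $N_W(A)$ of the character of $A$ on $H^0(S,-K_S)$, except in the five starred cases. It has index 3 in that stabilizer for $C_6\wr C_2$, and index 2 in the other four.*

| $K_A$ | $d=3$: $A$ | $d=2$: $A/\pm1$ | $d=1$: $A$ |
|---|---|---|---|
| $\mathbb Q$ | $1$, $C_2$, $C_2^2$, $\mathfrak S_3$, $\mathfrak S_3\times C_2$, $\mathfrak S_4$ | $1$, $C_2$, $C_2^2$, $\mathfrak S_3$, $D_8$, $\mathfrak S_4$ | $C_2$, $C_4$, $C_2^2$, $D_8$, $Q_8$ |
| $\mathbb Q(\omega)$ | $3^{1+2}{:}2$, $3^3{:}\mathfrak S_4$ | $C_3$, $C_6$ | $C_6$ (two strata), $C_6\times C_2$ (two strata), $C_3\times D_8$, $C_3\rtimes D_8$, $C_6\times\mathfrak S_3$, $\mathrm{SL}_2(\mathbb F_3)$, $D_{12}^{\ \ast}$ |
| $\mathbb Q(i)$ | $C_4$ | order 16 | $C_4\times C_2$ |
| $\mathbb Q(\sqrt5)$ | $\mathfrak S_5^{\ \ast}$ | | |
| $\mathbb Q(\sqrt{-7})$ | | $\mathrm{PSL}_2(\mathbb F_7)$ | |
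| $\mathbb Q(\sqrt{-2})$ | | | order 16 |
| $\mathbb Q(\zeta_8)$ | $C_8$ | order $96^{\ \ast}$ | |
| $\mathbb Q(\zeta_{12})$ | $3^{1+2}{:}4$ | order 48 | |
| $\mathbb Q(\zeta_n)$ | | $C_n$, $n=9$ | $C_n$, $n=10,20,30$ |
| $\mathbb Q(\omega,\sqrt{-2})$ | | | order 144 |
| $\mathbb Q(i,\sqrt[4]{-3})$ | | | $C_{12}\times C_2^{\ \ast}$ |
| $\mathbb Q(\omega,\sqrt[3]2)$ | | | $C_6\wr C_2^{\ \ast}$ |

The principle "symmetry implies solvability" of [BLR] does not extend to degree 1.

**Corollary 3.** *For $d=1$, the group $\operatorname{Mon}_k(A)$ is solvable except on exactly four strata: $A=C_2$, $C_4$, $C_{10}$, and the group $C_6$ of the surfaces $y^2=x^3+f_6(u,v)$.*

Landi's theorem is the case $d=3$, $A=C_2$, $k=\mathbb C$ of Theorem 2. For $d=2,3$ and $k=\mathbb C$ the groups were already computed in [BLR]. What is new is the exception-free formula over $\mathbb Q$ for arbitrary subgroups, the answer over all fields of characteristic zero, and the case of degree 1.

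The proofs use the classical tables of automorphisms of cubic surfaces and plane quartics, and Carter's tables of conjugacy classes [Ca]. They use no computer calculation.

## 2. Tools

### 2.1 Good and closed subgroups

The scheme $Y^G$ is smooth, so its connected components are irreducible. A *component* is taken over $\mathbb Q$, and a *geometric component* over $\mathbb C$.

Call $H\subset W$ **good** if $Y^H$ is nonempty and connected, and **rigid** if moreover $Y^H$ is finite. For good $H$, let $K_H$ be the field of constants of $Y^H$, and let $\widehat H$ be the pointwise stabilizer of $Y^H$. Thus $\widehat H$ is the automorphism group of a general surface in $Y^H$, and $Y^{\widehat H}=Y^H$.

Call $G$ **closed** if $Y^G\ne\emptyset$ and $G\supset\widehat H$ for every good $H\subset G$. Every stabilizer is closed. Adjoining $\widehat H$ to a group containing $H$ does not change its fixed locus. Hence Theorem 1 follows once we show that *every closed group equals $\widehat H$ for some good $H$*. Note that a closed group containing a rigid $H$ equals $\widehat H$.

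Deforming a $G$-surface and transporting its marking keeps it in the same geometric component. Conjugating it by $\operatorname{Aut}(\mathbb C)$ keeps it in the same component. Two markings compatible with the same $G$-action differ by an element of $C_W(G)$. This proves the following.

**Lemma 4.** *Suppose that all $G$-surfaces $S_y$ with $y\in Y^G(\mathbb C)$ lie in one connected family, up to $G$-isomorphism and conjugation by $\operatorname{Aut}(\mathbb C)$. Then $C_W(G)$ is transitive on the components of $Y^G$. If it preserves one of them, $G$ is good. If no conjugation is needed, the same holds for geometric components.*

Our connected families will consist of the smooth invariant equations for a given linear action. These form an open subset of a vector space.

### 2.2 Periods

We use a classical construction; see [Pi, Me]. Let $E$ be an irreducible anticanonical curve, smooth or cuspidal, on a marked surface. Put $J=\operatorname{Pic}^0E$, and let $\varphi:\Lambda\to J$ be restriction. Every root is the difference of two disjoint lines, so $\varphi$ is *root-free*: its kernel contains no root.

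Conversely, a root-free $\varphi$ determines the marked pair $(S,E)$. Extend $\varphi$ to the lattice spanned by the $e_i$ by sending $e_r$ to a smooth point of $E$. Embed $E$ by $\varphi(e_0)$ and blow up the points $\varphi(e_i)$. By Bézout's theorem, a failure of general position would put a root in $\ker\varphi$. This construction is algebraic in families and commutes with $\operatorname{Aut}(\mathbb C)$.

It follows that $G$ acts on $(S,E)$, inducing $\chi:G\to\operatorname{Aut}J$, if and only if
$$\varphi(g\lambda)=\chi(g)\varphi(\lambda)\qquad(g\in G,\ \lambda\in\Lambda).\tag{1}$$

**Lemma 5.** *The points of $Y^G$ having a $G$-invariant cuspidal anticanonical curve lie in one component. If there are such points, then $G$ is cyclic, say of order $n$, and the constants of this component lie in $\mathbb Q(\zeta_n)$.*

*Proof.* Here $J=\mathbb C$, and $\varphi$ is a regular eigenvector in the sense of Springer [Sp]. Its stabilizer in $W$ is trivial, so $\chi$ is faithful. For fixed $\chi$, the root-free solutions of (1) form an open subset of a vector space defined over $\mathbb Q(\zeta_n)$. All faithful characters of $G$ are Galois conjugate. ∎

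Now let $E$ be smooth. The ring $\mathcal O$ generated by $\chi(G)$ is $\mathbb Z$, $\mathbb Z[i]$ or $\mathbb Z[\omega]$. As a quotient of $\mathbb Z[G]$ it depends only on $\ker\chi$. Equation (1) says that $\varphi$ factors through an $\mathcal O$-linear map on
$$M=\Lambda\otimes_{\mathbb Z[G]}\mathcal O.$$
Let $T$ be the torsion submodule of $M$, and put $U=\ker(\varphi|_T)$.

**Lemma 6.** *The points of $Y^G$ having a smooth invariant anticanonical curve with given $\ker\chi$ and given $U$ lie in one component.*

*If $\mathcal O=\mathbb Z$ and $T/U\cong\mathbb Z/m\times\mathbb Z/n$ with $m\mid n$, its constants lie in $\mathbb Q(\zeta_m)$. If $\mathcal O\ne\mathbb Z$ and $T/U\cong\mathcal O/\mathfrak a$, they lie in the ray class field of $\mathcal O$ modulo $\mathfrak a$.*

*Proof.* Write $M=T\oplus\mathcal O^s$. The pairs $(J,\varphi)$ in question form an open subset of a family with fibres $J^s$ over the space of pairs $(J,\ T/U\hookrightarrow J)$. It suffices to treat this last space.

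If $\mathcal O=\mathbb Z$, it is a modular curve. The generic elliptic curve over $\mathbb Q$ has monodromy $\mathrm{GL}_2(\mathbb Z/n)$ on its $n$-torsion, with cyclotomic determinant and geometric monodromy $\mathrm{SL}_2(\mathbb Z/n)$. The group $\mathrm{GL}_2(\mathbb Z/n)$ is transitive on the injections of $T/U$. The determinants in a stabilizer are the units congruent to $1$ modulo $m$.

Otherwise $\mathcal O$ has class number one. By the theory of complex multiplication [Si, II.5], the triples consisting of a curve, an $\mathcal O$-action and a generator of $J[\mathfrak a]$ form one Galois orbit. Their field of moduli is the ray class field. ∎

For $h\in W$ we write $\Lambda_h=\Lambda/(1-h)\Lambda$, and $T_h$ for its torsion subgroup.

### 2.3 Permutations

A *homology* is a projective transformation of finite order fixing a hyperplane pointwise. If $g\in W$ permutes $e_1,\dots,e_r$, then $Y^g$ consists of the configurations $(p_i)$ for which this permutation is induced by a projective transformation.

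**Lemma 7.** *The following permutations generate good groups, with the stated fields of constants.*

- *For $r=6$: $(12)(34)$ and $(1234)(56)$, with field $\mathbb Q$.*
- *For $r=6,7,8$: $(123)(456)$, with fields $\mathbb Q$, $\mathbb Q$, $\mathbb Q(\omega)$ respectively.*
- *For $r=6$: $(123)$ and $(12345)$, with fields $\mathbb Q(\omega)$ and $\mathbb Q(\sqrt5)$. These two are rigid.*

*Proof.* All these classes are realized by automorphisms, as recalled in §§3–5, so the loci are nonempty.

In the first item, take $p_1,\dots,p_4$ as a frame. This determines $g$ over $\mathbb Q$. The element $(12)(34)$ is a homology with centre on the line $p_1p_2$, so $p_5$ and $p_6$ range over its axis. For $g=(1234)(56)$, the point $p_5$ ranges over the axis of $g^2$, and $p_6=gp_5$.

If $g$ has order 3, take $p_1,p_2,p_3$ as coordinate points and rescale so that $g$ is the cyclic permutation matrix. Its fixed points are $(1:\zeta:\zeta^2)$ with $\zeta^3=1$. We may rescale again so that the first fixed $p_i$, if there is one, is $(1:1:1)$. A second 3-cycle is determined by a general point of $\mathbb P^2$. A second fixed $p_i$ is determined by a primitive cube root of unity. This root is an invariant of the configuration, being the ratio of the eigenvalues of $g$ at the two fixed points.

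Finally, $(12345)$ acts on the conic through $p_1,\dots,p_5$ as $t\mapsto\zeta t$, where $\zeta$ is a primitive fifth root of unity determined up to inversion. The point $p_6$ is the unique fixed point off the conic. ∎

## 3. Degrees 5, 4 and 3

For $d=5$ we have $Y=\operatorname{Spec}\mathbb Q$.

For $d=4$, the conic through the five points identifies $Y$ with $M_{0,5}$, and $W=2^4{:}\mathfrak S_5$ acts through $\mathfrak S_5$ [Do, §8.6]. A Möbius transformation permuting five points acts as a double transposition or as a cycle of length 3, 4 or 5.

The fixed locus of $(12)(34)$ is the rational curve $(1,-1,t,-t,\infty)$. The fixed loci of the cycles consist of the configurations
$$(1,\zeta,\zeta^2,0,\infty),\qquad(1,\zeta,\zeta^2,\zeta^3,\infty),\qquad(1,\zeta,\dots,\zeta^4),$$
with $\zeta$ primitive of order 3, 4, 5. So the cycles are rigid, with fields $\mathbb Q(\omega)$, $\mathbb Q(i)$, $\mathbb Q(\sqrt5)$. A group with a fixed point and no such cycle has order at most 2, since a Klein four-group has only even orbits on $\mathbb P^1$. This proves Theorem 1 for $d=4$.

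Now let $d=3$. We use these facts from [Do, §9.5] and [DI, §6].

- The automorphism groups are the twelve groups in the table. The Clebsch and Fermat surfaces, with groups $\mathfrak S_5$ and $3^3{:}\mathfrak S_4$, belong to the $\mathfrak S_4$-family.
- The classes of automorphisms of order 2, 3, 4 are $4\mathsf A_1,2\mathsf A_1$; $3\mathsf A_2,2\mathsf A_2,\mathsf A_2$; and $\mathsf D_4(a_1),\mathsf A_3+\mathsf A_1$. The homologies are $4\mathsf A_1$ and $3\mathsf A_2$. There is one class of each order 5, 8, 9, 12. The only realized class of order 6 with square in $2\mathsf A_2$ is $\mathsf A_5+\mathsf A_1$.
- Each class has a single diagonal normal form, up to Galois conjugation.
- General surfaces for the classes $2\mathsf A_1$, $2\mathsf A_2$, $\mathsf A_5+\mathsf A_1$, $\mathsf A_3+\mathsf A_1$, $3\mathsf A_2$ have groups $C_2^2$, $\mathfrak S_3$, $\mathfrak S_3\times C_2$, $\mathfrak S_4$, $3^{1+2}{:}2$ respectively.

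**Cyclic groups.** Lemma 7 covers $2\mathsf A_1$, $\mathsf A_3+\mathsf A_1$, $2\mathsf A_2$, $\mathsf A_2$ and order 5. Next consider the smooth surfaces
$$x^3+yw^2+y^2z+z^2\ell=0,\qquad \ell=z,\ x,\ w.$$
They have the automorphism $(\zeta^4x,\zeta^6y,z,\zeta^3w)$, with $\zeta$ of order $12,8,9$ respectively. It preserves the cuspidal section $z=0$. Its powers include the classes $4\mathsf A_1$, $3\mathsf A_2$, $\mathsf D_4(a_1)$ and those of order 8, 9, 12. By uniqueness of the normal forms, every component for these classes contains a point as in Lemma 5. So these classes are good. The last three are rigid, since their normal forms have no moduli.

The class $\mathsf A_5+\mathsf A_1$ has normal form $g=(x,\omega y,\omega^2z,-w)$ on
$$xw^2+x^3+y^3+z^3+axyz=0.$$
It acts on the curve $w=0$ by a translation, so no root vanishes in $\Lambda_g$. The group $\Lambda_g$ has order $\det(1-g)=12$, so it embeds in any elliptic curve, and every such embedding is root-free. By Lemma 6 the resulting points lie in one component, whose field of constants is $\mathbb Q$. This set of points is preserved by $C_W(g)$, so $\langle g\rangle$ is good by Lemma 4.

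**Closed groups.** Let $G$ be closed. We may assume that it contains no element of class $\mathsf A_2$ or of order 5, 8, 9 or 12.

Suppose $G$ contains an element of class $3\mathsf A_2$. Then it contains the corresponding group $\widehat H=3^{1+2}{:}2$. Suppose $G$ is larger. It is not $3^{1+2}{:}4$, which has elements of order 12, so $G\subset3^3{:}\mathfrak S_4$. The group $\widehat H$ meets $3^3$ in a group of order 9 and has image $\mathfrak S_3$ in $\mathfrak S_4$. Since $\mathfrak S_4$ acts irreducibly on $3^3$, any larger group contains $3^3$, and hence the class $\mathsf A_2$. Therefore $G=\widehat H$.

Otherwise all elements of order 3 have trace 0 on $\Lambda$. A subgroup $C_3^2$ would then have invariants of dimension $6/9$, so $|G|$ divides 24. There are three cases.

- If $8$ divides $|G|$, then $G$ contains a Sylow 2-subgroup of $\mathfrak S_4$, $\mathfrak S_5$ or $3^3{:}\mathfrak S_4$. It therefore contains the class $\mathsf A_3+\mathsf A_1$, and $G=\widehat H=\mathfrak S_4$.
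- If $|G|$ is 6 or 12, then $G\supset\widehat H=\mathfrak S_3$. Either $G=\mathfrak S_3$, or $G\cong\mathfrak S_3\times C_2$ is the group $\widehat H$ for the class $\mathsf A_5+\mathsf A_1$.
- Otherwise $G$ is a cyclic 2-group, which is good, or $C_2^2$. Two distinct commuting homologies of order 2 in $\mathbb P^3$ have product in $2\mathsf A_1$, so $C_2^2$ is the group $\widehat H$ for that class.

This proves Theorem 1 for $d=3$.

## 4. Degree 2

Here $S$ is a double plane branched along a quartic. The Geiser involution $-1\in W$ acts trivially on $Y$, so we assume $-1\in G$ and put $\bar G=G/\pm1$. We identify $\bar G$ with the elements of $G$ of determinant 1. We use these facts from [Do, §6.5].

- The automorphism groups of quartics are those in the table. Those of order 16, 48, 96 are $P=C_4\circ D_8$, $P\rtimes C_3=C_4\circ\mathrm{SL}_2(\mathbb F_3)$ and $C_4^2\rtimes\mathfrak S_3$.
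- Automorphisms of order 2, 6, 7, 8, 9, 12 have one normal form each, and the last four have no moduli. Orders 3 and 4 have two normal forms each, one of them a homology.
- The subgroups $C_3\subset C_6$ and $C_4\subset C_8,C_{12}$ consist of homologies. Homologies of order 3 occur only in $C_3,C_6,C_9,P\rtimes C_3$. Those of order 4 occur only in the groups of order 16, 48, 96.
- The families for $C_2^2$, a non-homology of order 4, and a homology of order 4 have dimensions $3,2,1$, with general groups $C_2^2,D_8,P$. A non-homology of order 3 has general group $\mathfrak S_3$.

### 4.1 Cyclic groups of odd order

The quartics $x^3y+y^3z+z^3x$ and $x^3y+y^3z+z^4$ have diagonal automorphisms of order 7 and 9. The curve over $z=0$ is invariant and cuspidal. By the Lefschetz formula, an element of order 3 has trace $-2$ if it is a homology, and trace $1$ otherwise.

Lemma 5 therefore shows that $C_7$ and $C_9$ are rigid, and that homologies of order 3 are good. The other elements of order 3 are conjugate to $(123)(456)$, and are good by Lemma 7.

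### 4.2 Groups with a central involution

An involution of the quartic has a lift $\sigma$ fixing an elliptic curve $E$ and two points, so $\sigma$ has trace $-1$. There are two classes of involutions of this trace [Ca]. One contains $-(12)(34)(56)$. It has no fixed point on $Y$, because three pairs of points exchanged by a projective involution lie on a conic. Hence $\sigma$ is in the other class, for which
$$\Lambda^{-\sigma}=\mathsf D_4,\qquad\Lambda^\sigma=3\mathsf A_1=\langle r_1,r_2,r_3\rangle.$$

The roots outside these sublattices are $\mu+(\pm r_j\pm r_l)/2$. Here $\mu$ runs over the eight minimal vectors of a nonzero coset in $\mathsf D_4^*/\mathsf D_4$, depending on $\{j,l\}$. Thus $(1-\sigma)\Lambda=2\mathsf D_4^*$, and there is an exact sequence
$$0\to T_\sigma=\mathsf D_4/2\mathsf D_4^*\to\Lambda_\sigma\to L\to0,\qquad L=\{a\in\mathbb Z^3:\textstyle\sum a_i\text{ even}\}.$$
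The second map is defined by $(1+\sigma)\lambda=\sum a_ir_i$. Let $\varepsilon_i$ be the standard basis of $\mathbb Z^3$.

The three nonzero elements of $T_\sigma$ are classes of roots. So are all four elements of $\Lambda_\sigma$ over $\pm\varepsilon_j\pm\varepsilon_l$. Let $\varphi$ be the period map of $E$ and put $x_i=\varphi(r_i)$. Since $\varphi$ is root-free,
$$\varphi:T_\sigma\xrightarrow{\sim}J[2],\qquad2\varphi(\lambda)=\sum a_ix_i,\qquad x_i\ne0,\qquad x_j\ne\pm x_l\ \ (j\ne l).\tag{2}$$
In each case below we show that $\ker\chi$ and $U$ do not depend on the point of $Y^G$. Lemma 6 then shows that $G$ is good.

**$\bar G=C_2$.** Here $T=T_\sigma$ and $U=0$.

**$|\bar G|=4$.** Write $G=\langle-1,\sigma,g\rangle$. Since $g^2\in\langle\sigma\rangle$, we can choose the sign of $g$ so that $\chi(g)=1$. By (2), $g$ sends each $r_i$ to $\pm r_i$. Suppose it changes $s$ signs. The corresponding $x_i$ are 2-torsion.

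The dimension of $Y^G$ at our point is $1+\operatorname{rk}M=4-s$. So $s=1$ for $C_2^2$, $s=2$ for a non-homology of order 4, and $s=3$ for a homology. The isomorphism type of $\bar G$ and the set $\{s,3-s\}$ depend only on $G$. Hence so do $s$ and $\chi$. We have $M/T_\sigma=L/(1-g)L$.

- If $s=1$, this quotient is torsion-free, so $U=0$.
- If $s=2$, say $g$ negates $r_2$ and $r_3$. The torsion of the quotient has order 2 and is generated by $\varepsilon_2+\varepsilon_3$. On $T\setminus T_\sigma$ we have $2\varphi=x_2+x_3\ne0$. So $|T|=8$ and $U=0$.
- If $s=3$, the quotient is $L/2L$, and $x_1,x_2,x_3$ are the nonzero points of $J[2]$. By (2), $\varphi(M)=J[4]$, and $U$ has order 2, generated by $r_1-t$ for the element $t\in T_\sigma$ with $\varphi(t)=x_1$. Choose $\lambda$ over $\varepsilon_2+\varepsilon_3$. The element $(1-g)\lambda-r_2-r_3$ lies in $T_\sigma$ and maps to $x_2+x_3=x_1$, so it equals $t$. Hence $U$ is independent of the point.

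**$\bar G=C_8$ or $C_{12}$.** By the case $s=3$, the kernel of $\varphi$ on $\Lambda$ is independent of the point, and $\varphi(\Lambda)=J[4]$. Since $\operatorname{Aut}J$ acts faithfully on $J[4]$, the group $\ker\chi$ is also independent of the point. So $G$ is rigid. As $J$ cannot vary, $\mathcal O$ is $\mathbb Z[i]$ and $\mathbb Z[\omega]$ respectively, with $\mathfrak a=(4)$.

**$\bar G=C_6$.** In the normal form $x^4+ax^2y^2+y^4+xz^3$, the element $\rho$ of order 3 acts nontrivially on $J$. It has only three fixed points there, so by (2) it permutes the pairs $\pm r_i$ cyclically. Then $L\otimes\mathbb Z_3$ is free over $\mathbb Z_3[\rho]$, and $L/(1+\rho+\rho^2)L$ is torsion-free. Hence $T=T_\sigma$, $U=0$ and $\mathfrak a=(2)$.

### 4.3 The group $\mathfrak A_4$

Diagonalize the four-group in $\bar G=\mathfrak A_4$ and rescale the coordinates. The surfaces then form the single family
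$$w^2=x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2),$$
with general group $\mathfrak S_4$.

The four-group has eigenspaces of dimensions $1,2,2,2$ on $\Lambda\otimes\mathbb Q$. By §4.2 they are spanned by seven orthogonal pairs of roots, and contain no other roots. An element of $C_W(G)$ permutes these seven pairs either trivially or by three transpositions. The stabilizer in $W(\mathsf E_7)$ of seven orthogonal pairs permutes them through the simple group $\mathrm{GL}_3(\mathbb F_2)$, so three transpositions cannot occur. Thus $C_W(G)$ consists of sign changes commuting with the element of order 3, and $|C_W(G)|\le8$.

The members $a=\infty$ and $a=-2$ have three and six nodes, none at a base point of the pencil of quartics. Their local monodromies $s_3$ and $s_6$ are products of three and six orthogonal reflections. The six distinct elements $\pm1,\pm s_3,\pm s_6$ preserve a geometric component, so all of $C_W(G)$ does. By Lemma 4, $Y^G$ is geometrically connected.

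### 4.4 Closed groups

Let $G$ be closed. We may assume that $\bar G$ has no element of order 7, 8, 9 or 12.

If $\bar G$ contains a homology of order 4, it contains $P$. Any larger subgroup of the group of order 48 or 96 has an element of order 12 or 8. Indeed, in the second case it has order 32 or 96, because the subgroup of index 2 has abelian Sylow 2-subgroup. So $\bar G=P$.

Otherwise $|\bar G|$ divides 24. For a 2-subgroup of order at least 16 is $P$ or has index at most 2 in $C_4\wr C_2$, where the central homology of order 4 is a square. Since $G$ is closed, a Sylow 2-subgroup of $\bar G$ containing an element of order 4 is $D_8$. So the Sylow 2-subgroup is $1$, $C_2$, $C_2^2$ or $D_8$, and this settles 2-groups.

If $\bar G$ contains a homology of order 3, then it is $C_3$ or $C_6$, since every noncentral $C_3$-stable subgroup of $P$ contains $Q_8$. If it contains a non-homology of order 3, then it contains $\mathfrak S_3$ and has no element of order 6. So it is $\mathfrak S_3$ or $\mathfrak S_4$, which are the groups $\widehat H$ for $C_3$ and $\mathfrak A_4$.

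This proves Theorem 1 for $d=2$.

## 5. Degree 1

The surface is
$$y^2=x^3+f_4(u,v)\,x+f_6(u,v)\quad\text{in }\mathbb P(1,1,2,3),$$
and $\operatorname{Aut}S$ is the stabilizer of $(f_4,f_6)$ in $\mathrm{GL}_2$. The scalar $-1$ is the Bertini involution $-1\in W$, which we assume lies in $G$.

We write $(\alpha,\beta)$ for a diagonal matrix. A *reflection* now means a nontrivial element of $\mathrm{GL}_2$ with an eigenvalue 1. These are the automorphisms fixing an anticanonical curve pointwise, and that curve is then smooth. Put
$$\sigma=(-1,1),\qquad\rho=(\omega,\omega^2),\qquad Z_n=\langle(\zeta_n^{-5},\zeta_n)\rangle.$$
By the Lefschetz formula, the traces on $\Lambda$ are
$$\operatorname{tr}\sigma=0,\qquad\operatorname{tr}(\omega,1)=-1,\qquad\operatorname{tr}\rho=2,\qquad\operatorname{tr}(\omega,\omega)=-4.\tag{3}$$
In particular $\rho$ is conjugate in $W$ to $(123)(456)$.

### 5.1 Reflections

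**Lemma 8.** *Let $h$ be a reflection of order $n\in\{2,3,4,6\}$ with fixed curve $E$. Then $\varphi$ maps $T_h$ isomorphically onto $J[n]$. The trace of $h$ is $0,-1,-2,-3$ respectively. For $n=2$ both eigenlattices are $\mathsf D_4$, and for $n=6$ the group $\Lambda_h$ is finite.*

*Proof.* The surfaces invariant under $\mu_n\times1$ form a connected family, so it suffices to construct one example. We use subdiagrams that also appear in the theory of commuting triples [BFM].

Let $\alpha_i$ be the nodes of the extended $\mathsf E_8$ diagram, with marks $m_i$, so that $\sum m_i\alpha_i=0$. The nodes with $n\nmid m_i$ span the lattice
$$R=4\mathsf A_1,\qquad3\mathsf A_2,\qquad2\mathsf A_3+\mathsf A_1,\qquad\mathsf A_5+\mathsf A_2+\mathsf A_1$$
respectively. Let $\bar R$ be its saturation. Then $\bar R/R$ is cyclic of order $n$, generated by $\gamma=\frac1n\sum_{n\nmid m_i}m_i\alpha_i$. The marks show that $\gamma$ projects to a generator of the discriminant group of each factor of $R$.

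Let $h$ be a Coxeter element of $R$. It has order $n$ and the stated trace, and $1-h$ maps $R^*$ isomorphically onto $R$. Since $\Lambda$ is unimodular, $(1-h)\Lambda=(1-h)\bar R^*$. So $T_h=\bar R/(1-h)\Lambda$ is an extension of $\bar R/R$ by $R^*/\bar R^*$, both cyclic of order $n$. It is killed by $n$, so $T_h\cong(\mathbb Z/n)^2$.

No root $\alpha$ lies in $(1-h)\Lambda$. Such a root would lie in one factor $\mathsf A_{m-1}$ of $R$. There $h$ is an $m$-cycle, and $(1-h)^{-1}\alpha$ is the projection of a sum of $j$ standard basis vectors with $0<j<m$. This weight is not in the root lattice, so it pairs non-integrally with $\gamma$ and is not in $\bar R^*$.

Hence any injection of $\Lambda_h$ into a complex elliptic curve is root-free. On the resulting surface, $h$ preserves $E$, acts trivially on $J$, and fixes the base point of $|-K_S|$. So it fixes $E$ pointwise and is a reflection. For $n=2$ we have $\bar R=\mathsf D_4$, and $-h$ is also a reflection. ∎

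### 5.2 Abelian groups

Let $G$ be abelian with $Y^G\ne\emptyset$. Diagonalize its action at a point of $Y^G$. Smoothness requires that $f_6\ne0$, that one of $xv^4,v^6,uv^5$ occurs in the equation, and that one of $xu^4,u^6,u^5v$ occurs. Up to exchanging $u$ and $v$, one of the following holds.

**(I)** $G$ fixes $uv^5$ and one of $u^6,xu^4,u^5v$. Then $G=Z_n$ with $n$ dividing 30, 20 or 24.

**(II)** $G$ lies in $\mu_6\times\mu_6$ or $\mu_6\times\mu_4$, and contains a nonscalar element of order 2 or 3.

To see this, suppose $G$ fixes neither $uv^5$ nor $u^5v$. Then $G\subset\mu_a\times\mu_b$ with $a,b\in\{4,6\}$. If $a=b=4$, the monomials of $f_6$ must have even exponents, so one factor can be replaced by $\mu_2$. A subgroup of $\mu_6\times\mu_6$ or $\mu_6\times\mu_4$ with no nonscalar element of order 2 or 3 is scalar, and so fixes $uv^5$.

By (3), which of (I) and (II) holds depends only on $G\subset W$.

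In case (I) the surface deforms equivariantly to $y^2=x^3+uv^5+m$, where $m$ is $u^6$, $xu^4$ or $u^5v$. This surface is smooth, and the curve $u=0$ is invariant and cuspidal. So $G$ is good by Lemma 5.

In case (II), the 2-part of $G$ is $\pm1$, $\mu_2^2$ or $\mu_2\times\mu_4$. If $G$ contains no reflection, then $G=\pm\langle\rho\rangle$, which is good by Lemma 7.

Otherwise let $h\in G$ be a reflection of maximal order $n$. Being a reflection does not depend on the point of $Y^G$. For orders 2 and 3 this follows from (3). For orders 4 and 6, the powers of $h$ show that one of $\pm h$ is a reflection, and the trace in Lemma 8 decides which.

Take $E$ to be the fixed curve of $h$. Then $\ker\chi=\langle h\rangle$ at every point. By Lemma 6 it remains to show that $U=0$. Inspecting the 2-part and the 3-part of $G$ leaves three cases.

*The group $G$ is generated by $h$ and scalars.* The scalar $\omega$ satisfies $1+\omega+\omega^2=0$ on $\Lambda$, by (3). So $M=\Lambda_h$, and $U=0$ by Lemma 8.

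*The order $n$ is 6.* Then $\varphi$ is injective on $\Lambda_h$, of which $M$ is a quotient.

*We have $h=\sigma$ and $G=\langle-1,\sigma,\rho\rangle$.* Then $M=\Lambda_\sigma/(1+\rho+\rho^2)\Lambda_\sigma$. Away from 3 this is a direct summand of $\Lambda_\sigma$, so $\varphi$ is injective on its torsion of order prime to 3. The 3-part of $T$ is the $\sigma$-fixed part of
$$V=\Lambda^\rho/(1+\rho+\rho^2)\Lambda=(\mathsf A_2/3\mathsf A_2^*)^2\cong\mathbb F_3^2.$$
The map $\varphi$ is nonzero on the roots of $\Lambda^\rho=2\mathsf A_2$, so it is nonzero on $V^\sigma$. The same argument for the reflection $-\sigma$ gives $V^{-\sigma}\ne0$. Hence $|V^\sigma|=3$ and $U=0$. Here $\mathfrak a=(2\sqrt{-3})$.

Thus every abelian group with a fixed point is good.

### 5.3 The dihedral group of order 8

For $G\subset\mathrm{GL}_2$ acting on a marked surface, let $\Gamma\subset C_W(G)$ be the stabilizer of the corresponding geometric component. It contains $-1$.

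**Lemma 9.** *If $G$ fixes a squarefree quartic $f_4$ and a sextic $f_6$ coprime to it, then $\Gamma/\pm1$ has an element of order 4.*

*Proof.* Let $S_b$ be the surface $y^2=x^3+f_4x+bf_6$. Then $S_0$ has four nodes, at which the total space is smooth. So the monodromy $s$ around $b=0$ is a product of reflections in four orthogonal roots. The scalar $i$ gives $G$-isomorphisms $S_{-b}\to S_b$. Transport along a small half-circle, followed by this isomorphism, gives $c\in\Gamma$ with $c^2=-s\neq\pm1$. ∎

Let $G=D_8=\langle\sigma,\sigma'\rangle$, where $\sigma'$ exchanges $u$ and $v$. This is the only faithful two-dimensional representation of $D_8$, so Lemma 4 applies. The element $\sigma'$ exchanges the two eigenlattices of $\sigma$. Hence $C_W(G)$ embeds in $\operatorname{Aut}(\mathsf D_4)=W(\mathsf F_4)$.

The invariant equations are
$$f_4=a(u^4+v^4)+bu^2v^2,\qquad f_6=c(u^6+v^6)+e\,u^2v^2(u^2+v^2).$$
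The fixed curves of $\sigma$ and $\sigma'$ have independent Weierstrass coefficients $(a,c)$ and $(2a+b,\,2c+2e)$. By Lemma 8, $\Gamma$ therefore maps onto $\mathrm{GL}(T_\sigma)\times\mathrm{GL}(T_{\sigma'})=\mathfrak S_3^2$.

The group $W(\mathsf F_4)$ has a normal subgroup $O=Q_8\circ Q_8$ of index 36, and it acts irreducibly on $O/\pm1$. Since $\mathfrak S_3^2$ has no nontrivial normal 2-subgroup, it is a quotient of $\Gamma/(\Gamma\cap O)$. Hence $\Gamma O=W(\mathsf F_4)$, and $\Gamma\cap O$ is $\pm1$ or $O$. In the first case $\Gamma/\pm1=\mathfrak S_3^2$, contradicting Lemma 9. So $\Gamma=C_W(G)=W(\mathsf F_4)$, and $Y^G$ is geometrically connected.

### 5.4 Groups containing the quaternion group

Put
$$t=uv(u^4-v^4),\qquad\Phi,\Psi=u^4\pm2\sqrt{-3}\,u^2v^2+v^4.$$
Then $\Phi^3-\Psi^3=12\sqrt{-3}\,t^2$. Let $B=\mu_3\times\mathrm{GL}_2(\mathbb F_3)$ be the stabilizer of $t$. It has order 144 and is the automorphism group of $y^2=x^3+t$. A marking of this surface embeds $B$ in $W$, and $B=\widehat Z_{24}$ is rigid.

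The normal subgroup $Q=Q_8$ of $B$ fixes $\Phi$ and $\Psi$, and $B/Q=C_3\times\mathfrak S_3$. Up to conjugacy, the subgroups of order 3 of $B/Q$ have the following preimages:
$$B_0=Q\times\mu_3,\qquad B_1=B\cap\mathrm{SL}_2,\qquad B_2=\operatorname{Stab}_B(\Phi).$$
The groups $B_0$ and $B_1$ are characteristic in $B$. Both $B_1$ and $B_2$ are isomorphic to $\mathrm{SL}_2(\mathbb F_3)$. By (3), the elements of order 3 in $B_0,B_1,B_2$ have traces $-4,2,-1$.

For each of $Q,B_0,B_1,B_2$, these data determine the faithful two-dimensional representation up to complex conjugation. So Lemma 4 applies, and in each case it suffices to show that the centralizer preserves a component.

Let $\mathcal H\cong\mathsf D_4$ be the Hurwitz order. The action of $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ makes $\Lambda\otimes\mathbb Q$ a left vector space over the rational quaternions.

**Lemma 10.** *The lattice $\Lambda$ is not stable under $\mathcal H$. It contains exactly two sublattices $L_1,L_2$ of the form $\mathcal H\alpha$ with $\alpha$ a root, and they are orthogonal.*

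*Proof.* Put $\nu=1+\mathbf i+\mathbf j+\mathbf k$. For a suitable constant $a$, the pair $(f_4,f_6)=(a\Phi,t)$ has discriminant proportional to $\Psi^3$. This surface has four singular points of type $\mathsf A_2$, permuted freely by $Q/\pm1$. On a nearby smooth $Q$-surface, take roots $\alpha,\alpha'$ with $(\alpha,\alpha')=1$ in one of the four vanishing lattices. Then $(\nu\alpha,\alpha')=1$, so $\nu/2$ does not preserve $\Lambda$.

Since $(\nu\lambda,\lambda)=(\lambda,\lambda)$, the form $(\nu\lambda,\mu)$ on $\Lambda/2\Lambda$ is alternating. We have just seen that it is nonzero. The rank of $\nu$ on $\Lambda/2\Lambda$ is the number of free summands over $\mathbb F_2[Q/\pm1]$, so it is at most 2. Hence it equals 2.

The image $I$ of $\nu$ is totally singular, because $(\nu\lambda,\nu\lambda)=4(\lambda,\lambda)$, and the kernel is $I^\perp$. The split quadratic space $I^\perp/I$ has 6 nonsingular vectors, so $I^\perp$ has 24. Nonsingular vectors correspond to pairs of roots $\pm\alpha$. So exactly 48 roots satisfy $\nu\alpha\in2\Lambda$, that is, $\mathcal H\alpha\subset\Lambda$.

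These roots form two orbits under the 24 units of $\mathcal H$, spanning $L_1$ and $L_2$. They lie in different quaternionic lines, since a simply laced root system of rank 4 has at most 24 roots. The element $-1\in W(L_1)\subset W$ commutes with $Q$, so it preserves $L_2$. Hence $L_2\perp L_1$. ∎

The lattice $\Lambda$ is obtained by gluing $L_1\oplus L_2$ along an isomorphism of the discriminant groups $\mathbb F_2^2$. Left or right multiplication by units acts on each discriminant group through a faithful action of $\mathcal H^\times/Q_8=C_3$.

Let $C'\subset C_W(Q)$ be the subgroup, of index at most 2, preserving each $L_i$. It consists of the pairs of right multiplications that are compatible with the gluing:
$$C'=\mathcal H^\times\times_{C_3}\mathcal H^\times=(Q_8\times Q_8).C_3.$$
An element of order 3 normalizing $Q$ acts on each $L_i$ as $x\mapsto axb$ with $a^3=b^3=1$. Its trace there is $4\operatorname{Re}(a)\operatorname{Re}(b)$. It commutes with all 24 right multiplications by units if $b=1$, and with 6 of them otherwise.

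**The group $B_2$.** Here $a\ne1$ and the trace is $-1=-2+1$. So $b=1$ on exactly one lattice, say $L_1$. Therefore
$$C_W(B_2)=\mathcal H^\times\times_{C_3}C_6,\qquad C_W(B_2)/\pm1\cong\mathrm{SL}_2(\mathbb F_3).$$
The group $\Gamma/\pm1$ contains an element of order 3, namely the scalar $\omega$ acting on $y^2=x^3+t$. It contains an element of order 4, by Lemma 9 applied to $(\Phi,t)$. As $\mathrm{SL}_2(\mathbb F_3)$ has no subgroup of order 12, we get $\Gamma=C_W(B_2)$.

So $B_2$ is good. It has one geometric component for each of its two conjugate representations, and $K_{B_2}=\mathbb Q(\omega)$.

**The groups $B_0$ and $B_1$.** In both cases the trace forces $b\ne1$ on both lattices. So the centralizer meets $C'$ in a group of order $6\cdot6/3=12$. Since $|\operatorname{Aut}B_1|=24$, we get $|N_W(B_1)|\le24\cdot24=576$.

For $B_0$, the centralizer lies in $C'$. Indeed, suppose that one of its elements exchanged $L_1$ and $L_2$. It would intertwine both the scalar $\omega$ and left multiplication by $\nu/2$. Then $\nu/2$ would act on the two discriminant groups as the same power of $\omega$. It would therefore preserve $\Lambda$, contrary to Lemma 10. Since $|\operatorname{Aut}B_0|=48$, we get $|N_W(B_0)|\le12\cdot48=576$.

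On the other hand, $Y^B$ has at least four geometric points, because the set of eigenvalues $\{\zeta_{24},\zeta_{24}^{-5}\}$ has four conjugates. They are all markings of $y^2=x^3+t$ with stabilizer $B$, so they form one orbit of $N_W(B)$. Thus $|N_W(B)|\ge4\cdot144=576$.

Since $B_0$ and $B_1$ are characteristic in $B$, it follows that $N_W(B_0)=N_W(B_1)=N_W(B)$. This group preserves the connected scheme $Y^B$. So $B_0$ and $B_1$ are good. They are rigid, since their only invariant equations are $f_4=0$, $f_6\in\mathbb Ct$. Equality also gives $|C_W(B_1)|=24$, so $C_W(B_1)$ contains an element exchanging $L_1$ and $L_2$.

**The group $Q$.** The component of $Y^Q$ containing $Y^B$ contains $Y^{B_1}$ and $Y^{B_2}$. So it is preserved by $C_W(B_1)$ and $C_W(B_2)$. The second group contains $Q_8\times1$ and an element of order 3, and the first exchanges the two factors. Together they generate $C_W(Q)$. Hence $Q$ is good.

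### 5.5 Closed groups

Let $G$ be closed and nonabelian. Since $f_6\ne0$, its scalars are $\mu_2$ or $\mu_6$. Let $\bar G$ now denote its image in $\mathrm{PGL}_2$.

If $\bar G\supset\mathfrak A_4$, the zeros of $f_6$ are the vertices of an octahedron, so $Q\subset G\subset B$. Either $G$ contains one of the rigid groups $B_0,B_1$, or $G$ is conjugate to $B_2$.

If $\bar G=C_2^2$, then $G$ is $D_8$, $Q_8$, $B_0$ or $D_8\times\mu_3$. The first three have been treated.

In the remaining cases $G$ has a diagonal subgroup $H$ of index 2 that is stable under exchanging the two entries. For $D_8\times\mu_3$ take $H=Z_{12}$. If $\bar G$ is dihedral of order at least 6, then §5.2 shows that $H$ lies in $\mu_6^2$ or $Z_{24}$, and hence contains $\rho$ or $Z_8$. The invariant equations are as follows.

| Group | $f_4$ | $f_6$ |
|---|---|---|
| $Z_{12}$ | $0$ | $uv(bu^4+cu^2v^2+ev^4)$ |
| $\langle\rho\rangle$ | $au^2v^2$ | $bu^6+cu^3v^3+ev^6$ |
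| $Z_8$ | $au^2v^2$ | $uv(bu^4+ev^4)$ |

After rescaling, each is symmetric in $u$ and $v$. So $H\subsetneq\widehat H\subset G$, and therefore $G=\widehat H$. This completes the proof of Theorem 1. ∎

The proof also lists the 22 strata in degree 1; compare [DI, DM]. Three of them are $D_8$, $Q_8$ and $B_2$. The others are the groups $\widehat H$ for abelian $H$, which are read off from the invariant equations.

- For $H=Z_n$ with $n=2,4,6,10,20,30$, we have $\widehat H=H$.
- For $n=8,12,24$ we get a Sylow 2-subgroup of $B$, the group $C_3\times D_8$, and $B$.
- For $H=\pm\langle\rho\rangle$, $\mu_2^2\langle\rho\rangle$, $\pm\mu_3^2$, $\mu_6^2$, we get $D_{12}$, $C_3\rtimes D_8$, $C_6\times\mathfrak S_3$, $C_6\wr C_2$.
- For the other six groups of type (II), $\widehat H=H$. They are $\mu_2^2$, $\pm(\mu_3\times1)$, $\mu_2\times\mu_4$, $\mu_6\times\mu_2$, $\mu_2^2Z_6$ and $\mu_6\times\mu_4$.

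## 6. The fields of constants

*Proof of Theorem 2(a).* Write $A=\widehat H$, with $H$ one of the good groups above. The surfaces occurring in a geometric component of $Y^H$ are exactly the members of one family of invariant equations (or of configurations, for $d=4$). This set of surfaces is stable under $\operatorname{Aut}(\mathbb C)$. Indeed, the families are defined over $\mathbb Q$, except for that of $B_2$, where $B$ exchanges $\Phi$ and $\Psi$ up to scalars.

The geometric components are Galois conjugate by Theorem 1, so they all contain the same surfaces. Two markings of one surface that both have stabilizer $A$ differ by an element of $N_W(A)$. Hence $N_W(A)$ is transitive on the geometric components, that is, on the embeddings of $K_A$ in $\mathbb C$. So $K_A$ is Galois and $\theta$ is onto.

The components of $Y^{=A}_k$ correspond to the points of $\operatorname{Spec}(K_A\otimes k)$. This gives the formula for $\operatorname{Mon}_k(A)$. ∎

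*Proof of (b) and (c).* The trace $\psi(a)$ of $a\in A$ on $H^0(-K_S)$ is a locally constant function on $Y^A$, so it lies in $K_A$. Let $F_A\subset K_A$ be the field generated by these traces. The stabilizer of $\psi$ in $N_W(A)$ is $\theta^{-1}\operatorname{Gal}(K_A/F_A)$, and it contains $\operatorname{Mon}_{\mathbb C}(A)$ with index $[K_A:F_A]$. It remains to compute the two fields.

*Upper bounds.* We first check that $K_A$ lies in the field of the table.

In the cases treated by Lemma 5 we have $K_A\subset\mathbb Q(\zeta_n)$. Suppose that an automorphism of some member conjugates a generator $g$ to $g^a$. It preserves the geometric component through that member, so $K_A$ is fixed by $\zeta_n\mapsto\zeta_n^a$. The cyclic permutation of the variables of the Klein quartic gives $\mathbb Q(\sqrt{-7})$. Exchanging $u$ and $v$ in $uv^5+u^5v$ gives $a=-5$. For $n=4,8,12,24$ this yields $\mathbb Q$, $\mathbb Q(\sqrt{-2})$, $\mathbb Q(\omega)$, $\mathbb Q(\omega,\sqrt{-2})$.

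In the cases treated by Lemma 6 with $\mathcal O=\mathbb Z$, the bound is $\mathbb Q(\zeta_n)$ for a reflection of order $n$ in degree 1. It is $\mathbb Q(i)$ for a homology of order 4 in degree 2, and $\mathbb Q$ otherwise. The ray class fields that occur are the following.

| $\mathcal O$ | $\mathfrak a$ | Ray class field | Strata |
|---|---|---|---|
| $\mathbb Z[\omega]$ | $(2),(3),(2\sqrt{-3})$ | $\mathbb Q(\omega)$ | $C_6$ for $d=2$; $\mu_2^2Z_6$, $C_6\times\mathfrak S_3$, $C_3\rtimes D_8$ |
| $\mathbb Z[\omega]$ | $(4)$ | $\mathbb Q(\zeta_{12})$ | order 48 |
| $\mathbb Z[i]$ | $(4)$ | $\mathbb Q(\zeta_8)$ | order 96 |
| $\mathbb Z[i]$ | $(6)$ | $\mathbb Q(i,\sqrt[4]{-3})$ | $\mu_6\times\mu_4$ |
| $\mathbb Z[\omega]$ | $(6)$ | $\mathbb Q(\omega,\sqrt[3]2)$ | $C_6\wr C_2$ |

The group $Q_8$ lies in both $B_2$ and $\widehat Z_8$, so its field lies in $\mathbb Q(\omega)\cap\mathbb Q(\sqrt{-2})=\mathbb Q$. All other fields were determined in Lemma 7 and §§4.3, 5.3, 5.4.

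*Unstarred cases.* Here $F_A$ already contains the field of the table.

For $d=1$, the representation $H^0(-K_S)$ is the given two-dimensional representation or its dual. The claim is read off from the eigenvalues of the diagonal groups $H$ and of the reflections in $B_2$.

For $d=2,3$, an element of $\operatorname{Gal}(\bar{\mathbb Q}/F_A)$ preserves the eigenvalues of every element of $A$, and in particular preserves them up to a common scalar. So a homology of order $n$ puts $\zeta_n$ in $F_A$. The remaining cyclic groups $C_4$, $C_8$, $C_9$ have eigenvalue exponents
$$(0,0,2,3)\bmod4,\qquad(0,3,4,6)\bmod8,\qquad(0,3,8)\bmod9.$$
No nontrivial unit preserves one of these multisets up to translation. Finally, the three-dimensional representation of $\mathrm{PSL}_2(\mathbb F_7)$ has character field $\mathbb Q(\sqrt{-7})$.

*Starred cases.* For $\mathfrak S_5$ and $D_{12}$, the field $K_A$ is given by Lemma 7, and $F_A=\mathbb Q$.

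In the other three cases $M$ is finite. The curve $E$ is determined by the point of $Y^A$, being the fixed curve of an element of $A$. So the geometric points of $Y^A$ correspond bijectively, and Galois equivariantly, to the triples in the proof of Lemma 6. Hence $K_A$ is the full ray class field. The monomial matrices give $F_A=\mathbb Q(i)$, $\mathbb Q(\zeta_{12})$, $\mathbb Q(\omega)$ for the group of order 96, $\mu_6\times\mu_4$ and $C_6\wr C_2$. The indices are $2,2,3$. ∎

**The starred groups over $\mathbb C$.** Four of the five starred strata are points, and there $\operatorname{Mon}_{\mathbb C}(A)=A$.

The fifth is the two-dimensional stratum $A=D_{12}$, for which $N_W(A)=A\cdot C_W(\rho)$. The plane $V=\mathbb F_3^2$ of §5.2 has two lines containing no class of a root. One of them is the kernel of $\varphi|_V$ for the invariant curve with $\chi(\rho)=\omega$, and this line is constant on a geometric component. The reflection in a root of $\Lambda^\rho$ exchanges the two lines. Hence $\operatorname{Mon}_{\mathbb C}(A)=A\cdot C_0$, where $C_0$ is the subgroup of index 2 in $C_W(\rho)$ preserving each line.

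*Proof of Corollary 3.* All the groups $\operatorname{Gal}(K_A/\mathbb Q)$ are solvable. So is $\operatorname{Aut}(A)$, since $A$ has a characteristic series whose factors are cyclic, $C_2^2$ or $C_3^2$. By Theorem 2, $\operatorname{Mon}_k(A)$ is therefore solvable if and only if $C_W(A)$ is.

The group $Z_n$ is generated by a regular element. By [Sp], its centralizer is a complex reflection group whose degrees are the degrees of $W(\mathsf E_8)$ divisible by $n$. For $n=2,4,6,10$ these are the nonsolvable groups $W(\mathsf E_8)$, $G_{31}$, $G_{32}$, $G_{16}$. For $n=20,30$ they are cyclic.

Every other $A$ contains $\sigma$, $(\omega,1)$, $\rho$ or $Q_8$. Their centralizers have orders $221184$, $7776$, $2592$ by [Ca], and $384$ by §5.4. These orders involve only the primes 2 and 3, so the centralizers are solvable. ∎
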